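\documentclass[10pt]{article}
\usepackage{geometry, amsmath, amssymb, amsthm, hyperref}

\title{Generic Evaluation Points and the Residue Fields of Noetherian Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\maketitle

\begin{abstract}
Let $(k_i)_{i\in I}$ be a family of fields, with no restriction on the cardinality of $I$ or of the $k_i$. We determine when $(k_i)_{i\in I}$ is the family of residue fields of a principal ideal domain. This completes a theorem of Heitmann (1974) on countable families of countable fields. The answer is the same for Euclidean domains, Dedekind domains and Noetherian domains of finite character. It consists of four elementary conditions and the existence of a large enough family of almost disjoint functions. Set theory cannot be avoided: whether a PID can have $\R$ as a residue field together with uncountably many countable residue fields is independent of ZFC. We obtain the result from a global form of Lech's theorem, which characterizes the families of completions of Noetherian domains of finite character. We also characterize the families of residue fields of Noetherian domains of arbitrary dimension, in ZFC when $|I|\leq\aleph_1$ and under the generalized continuum hypothesis for every $I$.

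\medskip
\noindent Keywords: residue field, principal ideal domain, Noetherian domain, completion, almost disjoint functions.

\medskip
\noindent MSC Primary 13E05, 13F10, 13F05, 13F07, 13J10, 03E75.
\end{abstract}

\subsection*{Introduction}

Which families of fields occur as the residue fields, at the maximal ideals, of a principal ideal domain or of a Noetherian domain? The basic result on this problem is due to Heitmann (\cite{HeiPID}): a countable family of countable fields, only finitely many of which have any given positive characteristic, is the family of residue fields of a PID (see \cite[\S 5]{OlbHei} for a recent use of these rings). Uncountable fields are subject to a further constraint. Kearnes and Oman showed that $|R|\leq|k|^{\aleph_0}$ for each residue field $k$ of a Noetherian domain $R$, and they realized the finite lists of cardinalities compatible with this bound (\cite[Lemma 2.1 \& Theorem 2.6]{KeaOma}). Recently, Zhang and Qi treated finite families of specified fields of any size, by means of semilocal PIDs (\cite[Theorem 1.2]{ZhaQi}). As far as we know, the problem has remained open for infinite families containing uncountable fields, and for uncountable families.

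Here we solve the problem for PIDs in full. Let $\kappa=\aleph_0+|I|+\sup_i|k_i|$. We prove in Theorem \ref{PID} that $(k_i)_{i\in I}$ is the family of residue fields of a PID if and only if the following hold: each finite field occurs finitely often; $\kappa\leq|k_i|^{\aleph_0}$ for all $i$; only countably many $k_i$ have finite transcendence degree; the characteristic is constant, or each positive characteristic occurs finitely often; and there are $\kappa$ elements of $\prod_ik_i$, any two of which agree in only finitely many coordinates. The PID can then be chosen Euclidean. The last condition follows from the others if $I$ is countable or $\kappa\leq\aleph_1$, and it has an elementary equivalent under the generalized continuum hypothesis, GCH (Corollary \ref{explicit}). In general it is undecidable, already for the family formed by $\R$ and $\aleph_1$ copies of $\Q(t_1,t_2,\ldots)$ (Theorem \ref{independence}).

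We can in fact prescribe the completions, in any dimension. Lech characterized the completions of Noetherian local domains (\cite{Lech}), and Theorem \ref{global Lech} extends his result to all Noetherian domains of finite character. Without finite character there is more freedom. If $|I|\leq\aleph_1$, then the first three of the above conditions characterize the families of residue fields of Noetherian domains. Under GCH, one more cardinality condition gives the answer for every $I$ (Theorem \ref{Noetherian}).

All our rings consist of the rational functions, in $\kappa$ variables, which are integral at one transcendental point of a product of complete rings. In one variable, Dedekind domains were obtained from transcendental points by Eakin and Heinzer (\cite{EakHei}) and by Peruginelli (\cite{PerDedekind}, \cite[\S 3]{PerStacked}), who secures finite character through a condition on the points called polynomial factorizability. Definition \ref{generic} plays that role for infinitely many variables. To make the ring Noetherian we use the method of Lech and Heitmann (\cite{Lech,HeiUFD}), in which transcendental solutions of linear equations are adjoined one at a time. We apply it in all the factors simultaneously, in such a way that each step disturbs the residues in only finitely many factors.

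Section \ref{prelim} contains the necessary conditions and some facts on almost disjoint functions. In Section \ref{evaluation} we turn almost disjoint functions into generic points and construct the associated rings. The characterizations are proved in Section \ref{residue}, first for domains of finite character (\S \ref{finite character}) and then in arbitrary dimension (\S \ref{any dimension}).

\section{Preliminaries}\label{prelim}

Our references are \cite{Mat} for commutative algebra and \cite{Jech} for set theory. Countable means finite or countably infinite, and almost all means all but finitely many. Transcendence degrees are taken over the prime field. A polynomial with integer coefficients, in any set of variables, is \emph{primitive} if its coefficients have greatest common divisor $1$; such a polynomial is non-zero over every field. A domain has \emph{finite character} if each of its non-zero elements lies in only finitely many maximal ideals, as is the case for one-dimensional Noetherian domains. A ring has \emph{stable rank one} if, whenever $a,b$ generate the unit ideal, $a+bc$ is a unit for some $c$.

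\subsection{Families of residue fields}

Let $\FF=(k_i)_{i\in I}$ be a non-empty family of fields, repetitions being allowed. A ring $R$ \emph{realizes} $\FF$ if there is a bijection $i\mapsto M_i$ from $I$ onto the set of maximal ideals of $R$ such that $R/M_i\cong k_i$ for all $i$. We set
$$\kappa(\FF)=\aleph_0+|I|+\sup_{i\in I}|k_i|.$$
An indexed family $(u_\alpha)_{\alpha<\kappa}$ of elements of a product of sets $\prod_{i\in I}E_i$ is \emph{almost disjoint}, of size $\kappa$, if $\{i\in I\mid u_\alpha(i)=u_\beta(i)\}$ is finite whenever $\alpha\neq\beta$. For uncountable $I$, set theorists call such families strongly almost disjoint. If $I$ is finite, then every indexed family is almost disjoint.

\begin{Def}\label{conditions}
We consider the following conditions on $\FF$:
\begin{itemize}
\item[(F)] for each integer $q$, only finitely many $k_i$ have $q$ elements.
\item[(C)] $\kappa(\FF)\leq|k_i|^{\aleph_0}$ for each $i\in I$.
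\item[(T)] only countably many $k_i$ have finite transcendence degree.
\item[(P)] either all the $k_i$ have the same characteristic, or each prime is the characteristic of only finitely many $k_i$.
\item[(A)] $\prod_{i\in I}k_i$ contains an almost disjoint family of size $\kappa(\FF)$.
\end{itemize}
\end{Def}

Each of these conditions passes to non-empty subfamilies. In the next lemma, (F) is well known and the bound on $|R|$ is \cite[Lemma 2.1]{KeaOma}; we include the short arguments.

\begin{Lem}\label{necessary}
Let $R$ be a Noetherian domain which realizes $\FF$. Then $|R|\leq|k_i|^{\aleph_0}$ for all $i$, and $\FF$ satisfies \textup{(F)}, \textup{(C)} and \textup{(T)}. If $R$ has finite character, then $\FF$ also satisfies \textup{(P)} and \textup{(A)}.
\end{Lem}
\begin{proof}
Everything is clear if $R$ is a field, so we may suppose that $R$ is infinite. Since ideals are finitely generated, $|I|\leq|R|$, so $\kappa(\FF)\leq|R|$. By Krull's intersection theorem, $R$ embeds in $\prod_nR/M_i^n$, and the cardinality of each factor is a finite power of $|k_i|$. This gives the bound on $|R|$ and (C).

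Let $\fa$ be the intersection of the $M_i$ with $|k_i|=q$. The ring $R/\fa$ satisfies the identity $x^q=x$, so its prime ideals are maximal. Hence it is Artinian, and (F) follows.

Suppose that (T) fails. Then, for some $n$, the set $I_n$ of the indices $i$ such that $k_i$ has transcendence degree at most $n$ is uncountable. Let $\fp$ be maximal among the ideals contained in $M_i$ for uncountably many $i\in I_n$. If $ab\in\fp$, then one of $\fp+aR$, $\fp+bR$ has the same property, so $\fp$ is prime. The Noetherian domain $R/\fp$ has uncountably many ideals, so it is uncountable, and it contains a polynomial ring $B$ in $n+1$ variables over its prime ring. By the choice of $\fp$, each non-zero element of $B$ lies in $M_i/\fp$ for only countably many $i\in I_n$. As $B$ is countable, it embeds in $k_i$ for some $i\in I_n$, a contradiction.

Suppose finally that $R$ has finite character. The images in $\prod_ik_i$ of $\kappa(\FF)$ distinct elements of $R$ form an almost disjoint family. The first alternative of (P) holds if $R$ has positive characteristic, and the second holds otherwise.
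\end{proof}

\subsection{Almost disjoint functions}

If $I$ is partitioned into finitely many subsets and the product over each of them contains an almost disjoint family of size $\kappa$, then so does the product over $I$. We use this without further mention. The two constructions below are standard in infinite combinatorics.

\begin{Lem}\label{AD}
Let $(E_i)_{i\in I}$ be non-empty sets such that each finite cardinality occurs only finitely often, and let $\kappa$ be an infinite cardinal. Then $\prod_iE_i$ contains an almost disjoint family of size $\kappa$ in each of the following cases:
\begin{itemize}
\item[i)] $I$ is countable and $\kappa\leq|E_i|^{\aleph_0}$ for all $i$.
\item[ii)] $|I|\leq\aleph_1$ and $\kappa\leq\aleph_1$.
\end{itemize}
\end{Lem}
\begin{proof}
We prove i). We may assume that $I=\N$. If some $E_i$ is finite, let $L=\{0,1\}$; otherwise, let $L$ be a set of cardinality $\min_i|E_i|$. In both cases $\kappa\leq|L|^{\aleph_0}$, and there are integers $n(i)\to\infty$ and injections $L^{n(i)}\to E_i$. To $\xi\in L^{\N}$ we associate the function whose value at $i$ is the image of the first $n(i)$ terms of $\xi$. These functions are almost disjoint.

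We prove ii). The finite $E_i$ are countable in number, and those with at least two elements are covered by i). So it is enough to treat $I=\omega_1$ and $E_i=\N$. Fix injections $e_i:\{\alpha\mid\alpha<i\}\to\N$ for $i<\omega_1$. We define $u_\alpha$, $\alpha<\omega_1$, recursively. For $i>\alpha$ we set $u_\alpha(i)=e_i(\alpha)$. We then list the ordinals $i\leq\alpha$ without repetition as $i_0,i_1,\ldots$ and the functions $u_\beta$, $\beta<\alpha$, as $w_0,w_1,\ldots$, and we choose $u_\alpha(i_n)$ different from $w_m(i_n)$ for all $m\leq n$. If $\beta<\alpha$, then $u_\alpha$ and $u_\beta$ agree at no $i>\alpha$ and at only finitely many $i\leq\alpha$.
\end{proof}

Under GCH, the obstructions come from the following count.

\begin{Lem}\label{counting}
Assume GCH. Let $\mu$ be an uncountable cardinal with $\mu^{\aleph_0}>\mu$, and let $E_\xi$, $\xi<\omega_1$, be sets of cardinality $\mu$. Then there is a set $\mathcal H$ of at most $\mu$ functions with this property: for each $u\in\prod_\xi E_\xi$ there is an uncountable $U\subseteq\omega_1$ such that the restriction of $u$ to every countable subset of $U$ belongs to $\mathcal H$.
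\end{Lem}
\begin{proof}
By GCH, $\mu$ has countable cofinality (\cite[Chapter 5]{Jech}). So $\mu=\sup_{n\in\N}\mu_n$ with $\aleph_1\leq\mu_n<\mu$, and $\mu_n^{\aleph_0}\leq\mu_n^+\leq\mu$. Write $E_\xi=\bigcup_nE_{\xi,n}$ with $|E_{\xi,n}|\leq\mu_n$. Let $\mathcal H$ be the union of the sets $\prod_{\xi\in U_0}E_{\xi,n}$, for $n\in\N$ and $U_0\subset\omega_1$ countable. Then $|\mathcal H|\leq\sum_n\mu_n^{\aleph_0}\leq\mu$. Given $u$, the set $U=\{\xi\mid u(\xi)\in E_{\xi,n}\}$ is uncountable for some $n$.
\end{proof}

\section{Evaluation at generic points}\label{evaluation}

Throughout this section $\kappa$ is an infinite cardinal and $X_\alpha$, $\alpha<\kappa$, are indeterminates. Given a family $y=(y_\alpha)_{\alpha<\kappa}$ in a product of rings $\prod_{i\in I}T_i$, we denote by $y_{\alpha,i}$ the $i$-th coordinate of $y_\alpha$. For a polynomial $g$, we write $g(y_i)$ for its value at $X_\alpha=y_{\alpha,i}$.

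\subsection{Generic families}

\begin{Def}\label{generic}
A family $y=(y_\alpha)_{\alpha<\kappa}$ in $\prod_{i\in I}T_i$ is \emph{generic}, of size $\kappa$, if for every primitive $g\in\Z[X_\alpha\mid\alpha<\kappa]$ the element $g(y_i)$ is a unit of $T_i$ for almost all $i$.
\end{Def}

Taking $g=X_\alpha-X_\beta$, we see that a generic family in a product of fields is almost disjoint. Conversely, the existence of an almost disjoint family is enough to deal with all polynomials at once.

\begin{Prop}\label{generic exists}
Suppose that $\FF=(k_i)_{i\in I}$ satisfies \textup{(F)}, \textup{(C)}, \textup{(T)} and \textup{(A)}. Then $\prod_ik_i$ contains a generic family of size $\kappa=\kappa(\FF)$.
\end{Prop}
\begin{proof}
Let $I'$ be the set of the $i$ such that $k_i$ has finite transcendence degree. We may treat $I'$ and $I\setminus I'$ separately.

For $i\notin I'$, a transcendence basis of $k_i$ has cardinality $|k_i|$; let $\theta_i$ be an injection of $k_i$ into such a basis. Let $(u_\alpha)_{\alpha<\kappa}$ be almost disjoint and set $y_{\alpha,i}=\theta_i(u_\alpha(i))$. If $\alpha_1,\ldots,\alpha_r$ are distinct, then $y_{\alpha_1,i},\ldots,y_{\alpha_r,i}$ are algebraically independent for almost all $i\notin I'$, as required.

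There is nothing to prove on $I'$ if it is finite, so by (T) we may assume that $I'=\N$. The fields $k_i$, $i\in I'$, are countable, hence $\kappa\leq2^{\aleph_0}$ by (C). Let $g_1,g_2,\ldots$ be the primitive polynomials of $\Z[Y_1,Y_2,\ldots]$. For $n\geq0$, take variables $Z_\sigma$, $\sigma\in\{0,1\}^n$. Let $G_n$ be the product of all the polynomials obtained from one of $g_1,\ldots,g_n$ by substituting pairwise distinct $Z_\sigma$ for its variables; in particular $G_0=1$. By Gauss's lemma, $G_n$ is primitive.

Let $n(i)$ be the largest $n\leq i$ such that $\deg G_n<|k_i|$. By (F), $n(i)\to\infty$. A non-zero polynomial of degree less than $|k_i|$ does not vanish at all points with coordinates in $k_i$, so we can choose $z_{\sigma,i}\in k_i$, $\sigma\in\{0,1\}^{n(i)}$, at which $G_{n(i)}$ is non-zero. For $\xi\in\{0,1\}^{\N}$ we set $y_{\xi,i}=z_{\sigma,i}$, where $\sigma$ consists of the first $n(i)$ terms of $\xi$.

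Let $g_m$ be given, with variables among $Y_1,\ldots,Y_r$, and let $\xi_1,\ldots,\xi_r$ be distinct. For large $i$ we have $n(i)\geq m$, and the initial segments of length $n(i)$ of the $\xi_j$ are distinct. Then $g_m(y_{\xi_1,i},\ldots,y_{\xi_r,i})$ is the value of a factor of $G_{n(i)}$, so it is non-zero. Any $\kappa$ of the $y_\xi$ therefore form a generic family on $I'$.
\end{proof}

\subsection{The ring of rational functions integral at a point}

Let $D$ be either $\Z$ or a finite prime field. We set $B=D[X_\alpha\mid\alpha<\kappa]$ and let $K$ be the quotient field of $B$. We fix the following data:
\begin{itemize}
\item[a)] a non-empty set $I$ with $|I|\leq\kappa$ and, for each $i\in I$, a non-zero Noetherian $D$-algebra $T_i$, torsion-free over $D$, together with an ideal $J_i$ contained in its Jacobson radical such that $|T_i/J_i|\leq\kappa$.
\item[b)] a set $\Pi$ of prime numbers, each of which is a non-unit in some $T_i$. If $D$ is a field, then $\Pi=\emptyset$. If $D=\Z$, then each prime outside $\Pi$ is a unit in almost all the $T_i$.
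\item[c)] for each $i$, a set $S_i\subseteq J_i$ with $|S_i|\geq\kappa+\aleph_1$ such that the difference of any two distinct elements of $S_i$ is \emph{$\Pi$-regular}, that is, a non-zero-divisor on $T_i$ and on $T_i/pT_i$ for every $p\in\Pi$.
\item[d)] a generic family $(y_\alpha)_{\alpha<\kappa}$ in $\prod_iT_i$ and a set $\Lambda\subseteq\kappa$, possibly empty, with $|\kappa\setminus\Lambda|=\kappa$.
\end{itemize}
The sets $\Pi$ and $\Lambda$ are needed only in \S \ref{any dimension}; for domains of finite character both will be empty.

\begin{Thm}\label{construction}
In the above setting, there are a Noetherian domain $R$, $B\subseteq R\subseteq K$, and embeddings $R\subseteq T_i$, $i\in I$, with the following properties:
\begin{itemize}
\item[i)] given a finite set $F\subseteq I$, an integer $n\geq1$ and $t_i\in T_i$ for $i\in F$, some $a\in R$ is congruent to $t_i$ modulo $J_i^n$ for all $i\in F$ and is a unit of $T_i$ for all $i\notin F$.
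\item[ii)] $\fa=\bigcap_i(\fa T_i\cap R)$ for every ideal $\fa$ of $R$.
\item[iii)] the map $(i,N)\mapsto M=N\cap R$, where $N$ is a maximal ideal of $T_i$, is a bijection onto the set of maximal ideals of $R$, and $R/M^n\to T_i/N^n$ is an isomorphism for all $n\geq1$.
\item[iv)] $X_\alpha\equiv y_{\alpha,i}\pmod{J_i}$ for all $\alpha\in\Lambda$ and all $i\in I$.
\item[v)] if $\Pi=\emptyset$ and all the $T_i$ are local, then $R$ has finite character and stable rank one.
\end{itemize}
\end{Thm}
\begin{proof}
Let $\Sigma$ be the multiplicative set of the non-zero polynomials of $B$ which are divisible by no $p\in\Pi$. Each non-zero element of $B$ is the product of an element of $\Sigma$ and of some primes in $\Pi$. An element of $\Sigma$ is in turn the product of (the image of) a primitive polynomial and of a constant which is a unit in almost all the $T_i$, by b). Hence, if $g\in\Sigma$, then $g(y_i)$ is a unit for almost all $i$.

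Let $B_\alpha=D[X_\beta\mid\beta<\alpha]$, with quotient field $K_\alpha$. We define $x_\alpha\in\prod_iT_i$ by recursion on $\alpha<\kappa$ so that, at each stage $\alpha$,
\begin{gather}
\text{for each }\beta<\alpha,\quad x_{\beta,i}\equiv y_{\beta,i}\pmod{J_i}\quad\text{for almost all }i,\label{close}\\
g(x_i)\text{ is $\Pi$-regular, for all }g\in\Sigma\cap B_\alpha\text{ and all }i\in I.\label{regular}
\end{gather}
For $\alpha=0$, \eqref{regular} holds because $T_i$ is torsion-free and an integer prime to $p$ is invertible modulo $p$. Both conditions persist at limit ordinals. Since $J_i$ lies in the Jacobson radical, \eqref{close} implies that, for $g\in\Sigma\cap B_\alpha$,
\begin{equation}\label{unit}
g(x_i)\text{ is a unit of }T_i\text{ for almost all }i.
\end{equation}
By \eqref{regular}, evaluation at $x_i$ sends the non-zero elements of $B_\alpha$ to non-zero-divisors. So it extends to an embedding $a\mapsto a(x_i)$ of $K_\alpha$ into the total quotient ring of $T_i$. We set
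$$R_\alpha=\{a\in K_\alpha\mid a(x_i)\in T_i,\ \forall i\in I\}.$$

First, we show how much freedom \eqref{regular} leaves for the next coordinate.

\medskip
\noindent\emph{Claim. Let $i\in I$, let $t\in T_i$ and let $h\in T_i$ be $\Pi$-regular. There is $s\in S_i$ such that, with $x_{\alpha,i}=t+hs$, the element $g(x_i)$ is $\Pi$-regular for all $g\in\Sigma\cap B_{\alpha+1}$.}
\medskip

Let $\mathcal P$ be the countable set of the associated primes of the $T_i$-modules $T_i$ and $T_i/pT_i$, $p\in\Pi$. An element is $\Pi$-regular exactly when it lies in no $P\in\mathcal P$. Fix $P\in\mathcal P$ and $g\in\Sigma\cap B_{\alpha+1}$, and regard $g$ as a polynomial in $X_\alpha$ over $B_\alpha$. If $P$ is associated to $T_i$, choose a non-zero coefficient of $g$. If $P$ is associated to $T_i/pT_i$, choose a coefficient not divisible by $p$. In either case the coefficient is the product of an element of $\Sigma\cap B_\alpha$ and an integer outside $P$, so its value at $x_i$ is not in $P$. Hence $g$ induces a non-zero polynomial in $X_\alpha$ over the domain $T_i/P$, which has finitely many roots. The map $s\mapsto t+hs$ is injective on $S_i$ modulo $P$, so the pair $(g,P)$ excludes only finitely many $s$. There are at most $|\alpha|+\aleph_0<\kappa+\aleph_1$ such pairs, and the Claim follows.

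Next, we list the requirements which $R$ has to meet. A \emph{task} is one of the following:
\begin{itemize}
\item[1.] a triple $(F,n,(t_i)_{i\in F})$ as in i), with $t_i$ in a fixed set of representatives of $T_i/J_i^n$.
\item[2.] a tuple $(g,c,a_1,\ldots,a_r)$ with $r\geq1$, $g\in\Sigma$ and $c,a_1,\ldots,a_r\in K$.
\item[3.] only under the hypotheses of v), a pair $(a,b)\in K^2$.
\end{itemize}
As $J_i$ is finitely generated, $|T_i/J_i^n|\leq\kappa$. So there are $\kappa$ tasks. We enumerate them in order type $\kappa$ and assign to each one, in turn, an ordinal $\alpha\in\kappa\setminus\Lambda$ not used before, such that the rational functions appearing in the task lie in $K_\alpha$. This is possible because fewer than $\kappa$ ordinals are excluded at each step.

We now define $x_\alpha$. For each $i$ we specify a pair $(t,h)$ and apply the Claim. The pair is $(y_{\alpha,i},1)$, except at the finitely many $i$ mentioned below. Since $S_i\subseteq J_i$, condition \eqref{close} will be preserved.

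Suppose that $\alpha$ is assigned to a task of type 1. For $i\in F$ we use $(t_i,z_i^n)$, where $z_i\in J_i$ is the difference of two distinct elements of $S_i$. At the finitely many $i\notin F$ where $y_{\alpha,i}$ is not a unit, we use $(1,1)$. Then $X_\alpha$ has the properties asked of $a$ in i).

Suppose that $\alpha$ is assigned to a task of type 2, that $c,a_1,\ldots,a_r\in R_\alpha$, and that $c\in(g,a_1,\ldots,a_r)T_i$ for all $i$; here we identify elements of $R_\alpha$ with their values at $x_i$. By \eqref{unit}, $g$ is a non-unit in only finitely many $T_i$. For each of these we write $c=gt_0+a_1t_1+\cdots+a_rt_r$ in $T_i$ and use the pair $(t_r,g)$. Then
\begin{equation}\label{step}
c-a_rX_\alpha\in(g,a_1,\ldots,a_{r-1})T_i,\quad\forall i\in I.
\end{equation}

Suppose that $\alpha$ is assigned to a task of type 3, that $a,b\in R_\alpha$, and that in each $T_i$ one of $a,b$ is a unit. Write $a+bX_\alpha=f/g$ with $f\in B_{\alpha+1}$ and $g\in B_\alpha$. Both are non-zero, so they lie in $\Sigma$, because $\Pi=\emptyset$. By \eqref{close} and genericity, for almost all $i$ the polynomials $f$ and $g$ take unit values at $X_\beta=x_{\beta,i}$ ($\beta<\alpha$), $X_\alpha=y_{\alpha,i}$. So $a+by_{\alpha,i}$ is a unit of $T_i$ for almost all $i$. At each remaining $i$ we use $(0,1)$ if $a$ is a unit of $T_i$, and $(1,1)$ otherwise. As the $T_i$ are local, $a+bX_\alpha$ becomes a unit in every $T_i$.

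In all other cases there are no exceptional $i$. This completes the recursion. We set
$$R=\{a\in K\mid a(x_i)\in T_i,\ \forall i\in I\}$$
and embed $R$ in $T_i$ by evaluation at $x_i$. Then $B\subseteq R$ and $R\cap K_\alpha=R_\alpha$, and an element of $R$ is a unit if and only if it is a unit in every $T_i$. Properties i) and iv) hold by construction.

We prove ii) and the Noetherian property together. Consider first an ideal $\fb=(g,a_1,\ldots,a_r)R$ with $g\in\Sigma$, and let $c\in R$ lie in $\fb T_i$ for all $i$. If $r=0$, then $c/g\in R$ by the definition of $R$. If $r\geq1$, then \eqref{step} holds for some $\alpha$, and induction on $r$ gives $c\in\fb$. So $\fb$ satisfies ii).

Now let $\fb$ be any ideal containing an element $g\in\Sigma$. Choose $a_1,\ldots,a_r\in\fb$ which generate $\fb T_i$ for each of the finitely many $i$ such that $g$ is a non-unit of $T_i$. Then $\fb T_i=(g,a_1,\ldots,a_r)T_i$ for all $i$, so $\fb=(g,a_1,\ldots,a_r)R$ by the previous paragraph. Thus $\fb$ is finitely generated and satisfies ii).

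To pass to an arbitrary ideal, let $O=\Sigma^{-1}B$. Every non-zero element of $O$ is a unit times a product of primes in $\Pi$, so every non-zero ideal of $O$ is generated by such a product. We have $R\subseteq O$. Indeed, let $f/h\in R$ with $f,h$ coprime in $B$, and suppose that $p\in\Pi$ divides $h$. Choose $i$ with $pT_i\neq T_i$. Then $f\in pT_i$, whereas $f$ is an element of $\Sigma$ times an integer prime to $p$, hence a non-zero-divisor on $T_i/pT_i$. This is absurd, so $h\in\Sigma$. Moreover, $pO\cap R=pR$ for $p\in\Pi$: if $a=pf/g\in R$ with $f\in B$ and $g\in\Sigma$, then $a\in pT_i$ for all $i$ by \eqref{regular}.

Given an ideal $\fa\neq(0)$ of $R$, write $\fa O=mO$, where $m$ is a product of primes in $\Pi$. By what we just proved, $\fa=m\fb$ for an ideal $\fb$ of $R$ with $\fb O=O$. Since $O=\Sigma^{-1}R$, the ideal $\fb$ meets $\Sigma$. So $\fa$ is finitely generated. If $c\in R$ lies in every $\fa T_i$, then $c/m$ lies in $R$ and in every $\fb T_i$, whence $c\in\fa$. Thus $R$ is Noetherian and ii) holds.

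We prove iii). Let $N$ be a maximal ideal of $T_i$; it contains $J_i$. By i), $R\to T_i/N^n$ is onto, so $M=N\cap R$ is maximal. By i) again, $R\to T_i/N\times T_j/N'$ is onto whenever $(i,N)\neq(j,N')$, so our map is injective. It is surjective because, by ii), a maximal ideal of $R$ generates a proper ideal in some $T_i$. Property i) also gives $J_i=(J_i\cap R)T_i+J_i^2$, so $J_i\subseteq MT_i$ by Nakayama's lemma. Since $M$ maps onto $N/J_i$, we get $MT_i=N$. For $j\neq i$ we have $MT_j=T_j$, by i). Therefore ii) yields $M^n=N^n\cap R$, as wanted.

Finally, assume the hypotheses of v). A non-zero element of $R$ is a quotient of two elements of $\Sigma$, so it is a unit in almost all the $T_i$ by \eqref{unit}. By iii), $R$ has finite character. The tasks of type 3 show that $R$ has stable rank one.
\end{proof}

\section{Residue fields of Noetherian domains}\label{residue}

\subsection{Domains of finite character}\label{finite character}

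We begin with the completions. When $I$ has one element, the following statement is the theorem of Lech (\cite{Lech}).

\begin{Thm}\label{global Lech}
Let $(T_i)_{i\in I}$ be a non-empty family of complete Noetherian local rings, and let $\FF=(k_i)_{i\in I}$ be the family of their residue fields. The $T_i$ are the completions at the maximal ideals of a Noetherian domain of finite character, other than a field, if and only if the following hold:
\begin{itemize}
\item[i)] each $T_i$ has positive depth.
\item[ii)] either all the $T_i$ are $\F_p$-algebras for one prime $p$, or all the $T_i$ are torsion-free over $\Z$ and each prime is a unit in almost all of them.
\item[iii)] $\FF$ satisfies \textup{(F)}, \textup{(C)}, \textup{(T)} and \textup{(A)}.
\end{itemize}
\end{Thm}
\begin{proof}
If such a domain $R$ exists, then its non-zero elements are non-zero-divisors on each $T_i$, by flatness. Together with finite character, this gives i) and ii). Condition iii) follows from Lemma \ref{necessary}.

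Conversely, let $\kappa=\kappa(\FF)$, let $D$ be $\F_p$ or $\Z$ according to ii), let $J_i$ be the maximal ideal of $T_i$, and let $\Pi=\Lambda=\emptyset$. Proposition \ref{generic exists} gives a generic family in $\prod_ik_i$, and any lift of it to $\prod_iT_i$ is generic. Choose a non-zero-divisor $z\in J_i$ and a set $C_i\subset T_i$ of representatives of $k_i$, and set
$$S_i=\Big\{\sum_{n\geq1}c_nz^n\ \Big|\ c_n\in C_i\Big\}.$$
Two such series with different coefficients differ by a power of $z$ times a unit. In particular $|S_i|=|k_i|^{\aleph_0}\geq\kappa+\aleph_1$, by (C). The result now follows from Theorem \ref{construction}, iii) and v).
\end{proof}

We can now characterize the families of residue fields of PIDs.

\begin{Thm}\label{PID}
For a non-empty family of fields $\FF=(k_i)_{i\in I}$, the following are equivalent:
\begin{enumerate}
\item $\FF$ is realized by a Euclidean domain which is not a field.
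\item $\FF$ is realized by a PID.
\item $\FF$ is realized by a Dedekind domain.
\item $\FF$ is realized by a Noetherian domain of finite character.
\item $\FF$ satisfies \textup{(F)}, \textup{(C)}, \textup{(T)}, \textup{(P)} and \textup{(A)}.
\end{enumerate}
\end{Thm}
\begin{proof}
Each of the first three conditions implies the next, and 4 implies 5 by Lemma \ref{necessary}.

Assume 5. If all the $k_i$ have the same characteristic, let $T_i=k_i[[t]]$. Otherwise, let $T_i$ be a complete DVR of characteristic zero with residue field $k_i$ (\cite[Theorem 29.1]{Mat}). By (P), the conditions of Theorem \ref{global Lech} hold. Let $R$ be the domain given by its proof; it realizes $\FF$ and has all the properties listed in Theorem \ref{construction}. By i) of that theorem, for each $i$ there is $\pi_i\in R$ which is a uniformizer of $T_i$ and a unit of $T_j$ for $j\neq i$. By ii), $\pi_i$ generates the $i$-th maximal ideal of $R$. Since $R$ is Noetherian and its completions are DVRs, it is a Dedekind domain, and hence a PID.

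For $b\neq0$, let $\phi(b)$ be the number of prime factors of $b$, counted with multiplicity. Suppose that $b$ does not divide $a$, and let $d$ be a greatest common divisor of $a$ and $b$. As $R$ has stable rank one, $a/d+c\,b/d$ is a unit for some $c\in R$. Then $\phi(a+cb)=\phi(d)<\phi(b)$. So $R$ is Euclidean.
\end{proof}

In the following cases the criterion involves only characteristics, transcendence degrees and cardinalities. Case i) contains Heitmann's theorem and the case of finite families.

\begin{Cor}\label{explicit}
Let $\FF=(k_i)_{i\in I}$ be a non-empty family of fields and let $\kappa=\kappa(\FF)$.
\begin{itemize}
\item[i)] If $I$ is countable, then a PID realizes $\FF$ if and only if \textup{(F)}, \textup{(C)} and \textup{(P)} hold.
\item[ii)] If $\kappa\leq\aleph_1$, then a PID realizes $\FF$ if and only if \textup{(F)}, \textup{(T)} and \textup{(P)} hold.
\item[iii)] Under GCH, a PID realizes $\FF$ if and only if \textup{(F)}, \textup{(C)}, \textup{(T)} and \textup{(P)} hold and, for each uncountable $\mu<\kappa$, only countably many $k_i$ have cardinality $\mu$.
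\end{itemize}
\end{Cor}
\begin{proof}
Condition (T) is automatic in case i), and (C) is automatic in case ii). In both cases (A) follows from Lemma \ref{AD}.

We prove iii). Assume (F) and (C); we have to show that (A) is equivalent to the last condition. Suppose that uncountably many $k_i$ have cardinality $\mu$, with $\aleph_0<\mu<\kappa$. By (C), $\mu^{\aleph_0}>\mu$, so Lemma \ref{counting} applies to $\aleph_1$ of these fields. Since $\kappa>|\mathcal H|$, among any $\kappa$ functions there are two with the same restriction to some countably infinite set. So (A) fails.

Conversely, suppose that the last condition holds. If some $k_i$ is countable, then $\kappa\leq\aleph_1$ by (C), and Lemma \ref{AD} applies. Otherwise, let $\mu=\min_i|k_i|$, so that $\kappa\leq\mu^{\aleph_0}\leq\mu^+$. The fields of cardinality less than $\kappa$ then all have cardinality $\mu$, so they are countable in number and Lemma \ref{AD}, i) applies to them. On the fields of cardinality $\kappa$ there are $\kappa$ functions which pairwise differ everywhere. So (A) holds.
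\end{proof}

For instance, there is a Euclidean domain whose residue fields are $\R$, $\C$ and the fields $\Q_p$ and $\F_p$ for all primes $p$, each occurring exactly once.

Outside these cases, (A) may be undecidable. The forcing argument below is a standard one for bounding almost disjoint families; compare \cite{Bau}. In the opposite direction, almost disjoint families of more than $\aleph_1$ functions $\omega_1\to\N$ can be forced (\cite{Zap}).

\begin{Thm}\label{independence}
If ZFC is consistent, then the following statement is independent of ZFC: there is a PID which has $\R$ as a residue field and has uncountably many maximal ideals with countable residue field.
\end{Thm}
\begin{proof}
Under the continuum hypothesis, the family formed by $\R$ and $\aleph_1$ copies of $\Q(t_1,t_2,\ldots)$ is realized by a PID, by Corollary \ref{explicit}, ii).

Now add $\aleph_3$ Cohen reals to a model of GCH. This forcing has the countable chain condition, so it preserves cardinals, and $2^{\aleph_0}\geq\aleph_3$ in the extension. Suppose that the statement holds there. By (A), there is an almost disjoint family $(u_\alpha)_{\alpha<\omega_3}$ of functions $\omega_1\to\N$. For each pair $\alpha<\beta$, consider the least ordinal from which on $u_\alpha$ and $u_\beta$ differ everywhere. By the chain condition, the ground model contains a function assigning to each pair a countable subset of $\omega_1$ to which this ordinal belongs. Taking suprema, we get a function $c:[\omega_3]^2\to\omega_1$ in the ground model such that $u_\alpha(j)\neq u_\beta(j)$ for all $j\geq c(\{\alpha,\beta\})$.

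In the ground model $\aleph_3=(2^{\aleph_1})^+$. By the Erd\H{o}s--Rado theorem $(2^{\aleph_1})^+\to(\aleph_2)^2_{\aleph_1}$ (\cite[Chapter 9]{Jech}), $c$ has a constant value $\gamma$ on the pairs from some set $H$ of cardinality $\aleph_2$. Then $\alpha\mapsto u_\alpha(\gamma)$ is an injection of $H$ into $\N$, which is impossible because cardinals are preserved.
\end{proof}

\subsection{Domains of arbitrary dimension}\label{any dimension}

At the cost of one more dimension, Theorem \ref{construction} allows us to merge the residue fields of a family of domains, whatever their residue characteristics.

\begin{Prop}\label{gluing}
Let $(R_j)_{j\in J}$ be a non-empty family of regular domains of characteristic zero, and let $\kappa$ be a cardinal with $|J|\leq\kappa$ and $|R_j|\leq\kappa$ for all $j$. Suppose that $\prod_jR_j$ contains a generic family of size $\kappa$. Suppose also that each $R_j$ has a subset $C_j$, with $|C_j|^{\aleph_0}\geq\kappa$, whose distinct elements differ by units. Then there is a regular domain $R$ of characteristic zero and cardinality $\kappa$ whose family of residue fields is the disjoint union of those of the $R_j$. Moreover, $\dim R\leq1+\sup_j\dim R_j$.
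\end{Prop}
\begin{proof}
We apply Theorem \ref{construction} with $D=\Z$, the rings $T_j=R_j[[t]]$ and the ideals $tT_j$. We let $\Pi$ be the set of the primes which are non-units in some $R_j$, and we let $S_j$ be the set of the series $\sum_{n\geq1}c_nt^n$ with $c_n\in C_j$. Two distinct elements of $S_j$ differ by a power of $t$ times a unit, and $t$ is a non-zero-divisor on $T_j$ and on $T_j/pT_j=(R_j/pR_j)[[t]]$. The set $\Lambda$ may be chosen freely.

The ring $T_j$ is regular of dimension $1+\dim R_j$ and has the same family of residue fields as $R_j$. By Theorem \ref{construction}, iii), the local rings of $R$ at its maximal ideals have the same completions as those of the $T_j$. The statement follows.
\end{proof}

If $k$ is a field of characteristic zero, we set $V(k)=k$. Otherwise, we let $V(k)$ be a DVR of characteristic zero and cardinality $\aleph_0+|k|$ with residue field $k$. To get one, intersect any DVR of characteristic zero with residue field $k$ with the subfield generated by a set of representatives of $k$.

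\begin{Cor}\label{dimension two}
If $\FF$ satisfies \textup{(F)}, \textup{(C)}, \textup{(T)} and \textup{(A)}, then it is realized by a regular domain of characteristic zero, cardinality $\kappa(\FF)$ and dimension at most two.
\end{Cor}
\begin{proof}
Apply Proposition \ref{gluing} to the rings $V(k_i)$, with $C_i$ a set of representatives of $k_i$ and with a lift of the generic family of Proposition \ref{generic exists}.
\end{proof}

For instance, some two-dimensional regular domain has every finite field as a residue field exactly once, and no other residue field. No one-dimensional Noetherian domain does, since (P) fails.

In order to dispense with (A) as well, we iterate Proposition \ref{gluing}. We say that a subset $Y$ of a ring is \emph{independent} if every primitive polynomial takes a unit value whenever distinct elements of $Y$ are substituted for its variables. For a family $\FF$ of uncountable fields, we set $\lambda(\FF)=\min_i|k_i|$.

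\begin{Def}
A non-empty family $\FF$ of uncountable fields is \emph{good} if it is realized by a regular domain of characteristic zero and cardinality $\kappa(\FF)$ which contains an independent set of cardinality $\lambda(\FF)$.
\end{Def}

A single uncountable field $k$ forms a good family: take $V(k)$ and a lift of a transcendence basis of $k$.

\begin{Lem}\label{union}
Let $\FF$ be a family of uncountable fields which satisfies \textup{(C)} and is partitioned into good subfamilies $\FF_j$, $j\in J$. If $\prod_j\lambda(\FF_j)$ contains an almost disjoint family of size $\kappa(\FF)$, then $\FF$ is good. In particular, $\FF$ is good if $J$ is countable.
\end{Lem}
\begin{proof}
Let $\kappa=\kappa(\FF)$ and $\lambda=\lambda(\FF)$. Let $R_j$ and $Y_j\subseteq R_j$ be a domain and an independent set showing that $\FF_j$ is good. Partition $Y_j$ into $Y_j'$ and $Y_j''$ with $|Y_j'|=\lambda(\FF_j)$ and $|Y_j''|=\lambda$. Choose $\Lambda\subseteq\kappa$ with $|\Lambda|=\lambda$ and $|\kappa\setminus\Lambda|=\kappa$.

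Let $(y_\alpha)_{\alpha\notin\Lambda}$ be almost disjoint in $\prod_jY_j'$. For $\alpha\in\Lambda$, define $y_\alpha$ so that $\alpha\mapsto y_{\alpha,j}$ is a bijection $\Lambda\to Y_j''$ for every $j$. Any finitely many of the $y_\alpha$ have distinct coordinates in $Y_j$ for almost all $j$, so $(y_\alpha)_{\alpha<\kappa}$ is generic. By (C), Proposition \ref{gluing} applies with $C_j=Y_j$; we use the above $\Lambda$ in its proof. By Theorem \ref{construction}, iv), a primitive polynomial in the $X_\alpha$, $\alpha\in\Lambda$, is a unit in every $R_j[[t]]$, hence in $R$. So these variables form an independent set, and $\FF$ is good.

The last claim follows from Lemma \ref{AD}, i).
\end{proof}

\begin{Prop}\label{good}
Let $\FF$ be a non-empty family of uncountable fields which satisfies \textup{(C)}. Suppose that its members have at most $\aleph_1$ different cardinalities and that, for each $\mu$, at most $\mu$ of them have cardinality $\mu$. Then $\FF$ is good.
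\end{Prop}
\begin{proof}
The hypotheses pass to subfamilies and imply that $\kappa=\kappa(\FF)$ equals $\sup_i|k_i|$. We argue by induction on $\kappa$.

The fields of cardinality $\kappa$, if there are any, form a good family: apply Lemma \ref{union} to the partition into single fields, using constant functions. By the same lemma, it remains to treat the other fields. If the supremum of their cardinalities is less than $\kappa$, the induction hypothesis applies. So we may assume that $|k_i|<\kappa$ for all $i$.

Then $\kappa$ is a limit cardinal whose cofinality $\tau$ is $\omega$ or $\omega_1$. Let $(\sigma_\xi)_{\xi<\tau}$ be a continuous increasing sequence of cardinals with $\sigma_0=\aleph_1$ and supremum $\kappa$. Let $\FF_\xi$ consist of the $k_i$ with $\sigma_\xi\leq|k_i|<\sigma_{\xi+1}$, and let $J$ be the set of the $\xi$ for which it is non-empty. By induction, $\FF_\xi$ is good for $\xi\in J$. If $\tau=\omega$, we conclude by Lemma \ref{union}.

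Suppose that $\tau=\omega_1$, and set $\lambda_\xi=\lambda(\FF_\xi)\geq\sigma_\xi$. For each $\eta<\omega_1$, Lemma \ref{AD}, i) gives an almost disjoint family $(w^\eta_\alpha)_{\alpha<\kappa}$ in $\prod_{\xi\in J,\,\xi<\eta}\lambda_\xi$. For $\alpha<\kappa$, let $\eta(\alpha)$ be the least $\eta$ such that $\alpha<\sigma_\eta$, and define
$$u_\alpha(\xi)=\begin{cases}(0,\alpha)&\text{if }\xi\geq\eta(\alpha),\\ \big(1,\eta(\alpha),w_\alpha^{\eta(\alpha)}(\xi)\big)&\text{if }\xi<\eta(\alpha),\end{cases}\qquad\xi\in J.$$
At a given $\xi$ these functions take at most $\sigma_\xi+\aleph_1\cdot\lambda_\xi=\lambda_\xi$ values. If $\alpha\neq\beta$ and $u_\alpha(\xi)=u_\beta(\xi)$, then $\xi<\eta(\alpha)=\eta(\beta)$ and $w_\alpha^{\eta(\alpha)}(\xi)=w_\beta^{\eta(\alpha)}(\xi)$, which happens for only finitely many $\xi$. So Lemma \ref{union} applies again.
\end{proof}

For the converse under GCH we need one more fact on Noetherian rings. It may be known, but we have no reference for it.

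\begin{Lem}\label{countable intersection}
Every set $E$ of prime ideals of a Noetherian ring has a countable subset with the same intersection.
\end{Lem}
\begin{proof}
Observe first that, for any set of primes $E'$, each minimal prime $\fq$ of $\bigcap E'$ is the intersection of the members of $E'$ which contain it. Indeed, choose $d\notin\fq$ lying in all the other minimal primes of $\bigcap E'$. If $c$ lies in all the members containing $\fq$, then $cd\in\bigcap E'$, so $c\in\fq$.

Suppose that the lemma fails, and choose a counterexample $E$ with $\fa=\bigcap E$ maximal. If $\fa$ were not prime, then each of its finitely many minimal primes would be the intersection of a countable subset of $E$, and so would $\fa$. Hence $\fa$ is prime, and clearly $\fa\notin E$.

Let $\mathcal Q\supseteq E$ be the set of the primes other than $\fa$ which are intersections of subsets of $E$. By maximality, each of them is the intersection of a countable subset. Prime ideals satisfy the descending chain condition, so each member of $E$ contains a minimal element of $\mathcal Q$. These minimal elements therefore intersect in the prime $\fa$, so there are infinitely many of them. Let $\fq_1,\fq_2,\ldots$ be distinct ones and let $\fb=\bigcap_n\fq_n$. Then $\fb$ is the intersection of a countable subset of $E$, so $\fb\supsetneq\fa$. By the first observation, the finitely many minimal primes of $\fb$ belong to $\mathcal Q$. Each $\fq_n$ contains one of them and hence is equal to it, a contradiction.
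\end{proof}

\begin{Thm}\label{Noetherian}
Let $\FF=(k_i)_{i\in I}$ be a non-empty family of fields.
\begin{itemize}
\item[i)] If $|I|\leq\aleph_1$, then a Noetherian domain realizes $\FF$ if and only if \textup{(F)}, \textup{(C)} and \textup{(T)} hold.
\item[ii)] Under GCH, a Noetherian domain realizes $\FF$ if and only if \textup{(F)}, \textup{(C)} and \textup{(T)} hold and, for each uncountable $\mu$, at most $\mu$ of the $k_i$ have cardinality $\mu$.
\end{itemize}
In both cases the domain can be chosen regular and of characteristic zero. If $I$ is countable, it can also be chosen of dimension at most two.
\end{Thm}
\begin{proof}
We prove sufficiency in both cases at once. Let $\FF_0$ be the subfamily of the countable fields and $\FF_1$ that of the uncountable ones.

If $\FF_0$ is non-empty, then $\kappa(\FF_0)\leq\aleph_1$; in case ii) this follows from (C). By Lemma \ref{AD}, ii) and Corollary \ref{dimension two}, $\FF_0$ is realized by a regular domain $R_0$ of characteristic zero and cardinality $\kappa(\FF_0)$.

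If $\FF_1$ is non-empty, then it satisfies the hypotheses of Proposition \ref{good}. This is clear in case i). In case ii), (C) gives $\kappa(\FF_1)\leq\lambda(\FF_1)^+$, so at most two cardinalities occur. Thus $\FF_1$ is good; let $R_1$ and $Y\subseteq R_1$ be the corresponding domain and independent set.

If both subfamilies are non-empty, we apply Proposition \ref{gluing} to $R_0$ and $R_1$, with $\kappa=\kappa(\FF)$, $C_0=\{0,1\}$ and $C_1=Y$. Its hypotheses hold by (C) and because every family in a finite product is generic. If $I$ is countable, we may instead apply Lemma \ref{AD}, i) and Corollary \ref{dimension two} directly to $\FF$, which gives the bound on the dimension.

By Lemma \ref{necessary}, it remains to prove that the last condition of ii) is necessary. Assume GCH, let $\mu$ be uncountable, and suppose that a Noetherian domain $R$ has more than $\mu$ maximal ideals with residue field of cardinality $\mu$. An ideal which is maximal among those contained in more than $\mu$ of them is prime. After factoring it out, we may assume that the set $E$ of these maximal ideals has cardinality greater than $\mu$, while every non-zero ideal is contained in at most $\mu$ of them. By Lemma \ref{necessary}, $\mu<|E|\leq|R|\leq\mu^{\aleph_0}$.

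We choose $M_\xi\in E$, $\xi<\omega_1$, recursively, so that $M_\xi$ contains no non-zero ideal of the form $\bigcap_{\eta\in U}M_\eta$ with $U\subseteq\xi$. At each step this excludes at most $2^{\aleph_0}\cdot\mu=\mu$ members of $E$. Let $U\subseteq\omega_1$ be uncountable. By Lemma \ref{countable intersection}, there is a countable $U_0\subset U$ such that $\bigcap_{\eta\in U_0}M_\eta=\bigcap_{\eta\in U}M_\eta$. This ideal is contained in $M_\xi$ for some $\xi\in U$ greater than all the elements of $U_0$, so it is zero.

Now apply Lemma \ref{counting} to the sets $R/M_\xi$. For each $a\in R$ we obtain a countable set $U_0$ such that $\bigcap_{\eta\in U_0}M_\eta=(0)$ and the function $(a+M_\eta)_{\eta\in U_0}$ belongs to $\mathcal H$. This function determines $a$. Hence $|R|\leq|\mathcal H|\leq\mu$, a contradiction.
\end{proof}

\begin{Rem}
By Theorem \ref{Noetherian}, i), ZFC proves that the family formed by $\R$ and $\aleph_1$ copies of $\Q(t_1,t_2,\ldots)$ is realized by a regular domain. By Theorem \ref{independence} and its proof, ZFC does not decide whether that domain can be one-dimensional.

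Theorems \ref{global Lech} and \ref{PID} hold in ZFC for all families. In arbitrary dimension, when $|I|>\aleph_1$ and GCH is not assumed, we have the necessary conditions of Lemma \ref{necessary} and the sufficient conditions of Corollary \ref{dimension two} and Proposition \ref{good}, but we do not have a characterization.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Bau} J. E. Baumgartner, \emph{Almost-disjoint sets, the dense set problem and the partition calculus}, Ann. Math. Logic 9 (1976), 401--439.

\bibitem{EakHei} P. Eakin, W. Heinzer, \emph{More noneuclidian PID's and Dedekind domains with prescribed class group}, Proc. Amer. Math. Soc. 40 (1973), 66--68.

\bibitem{HeiPID} R. C. Heitmann, \emph{PID's with specified residue fields}, Duke Math. J. 41 (1974), 565--582.

\bibitem{HeiUFD} R. C. Heitmann, \emph{Characterization of completions of unique factorization domains}, Trans. Amer. Math. Soc. 337 (1993), 379--387.

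\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, Berlin, 2003.

\bibitem{KeaOma} K. A. Kearnes, G. Oman, \emph{Cardinalities of residue fields of Noetherian integral domains}, Comm. Algebra 38 (2010), 3580--3588.

\bibitem{Lech} C. Lech, \emph{A method for constructing bad Noetherian local rings}, in: Algebra, Algebraic Topology and their Interactions, Lecture Notes in Math. 1183, Springer, 1986, 241--247.

\bibitem{Mat} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{OlbHei} B. Olberding, W. Heinzer, \emph{The ideal theory of intersections of prime divisors dominating a normal Noetherian local domain of dimension two}, arXiv:2306.08569.

\bibitem{PerDedekind} G. Peruginelli, \emph{Polynomial Dedekind domains with finite residue fields of prime characteristic}, Pacific J. Math. 324 (2023), 333--351.

\bibitem{PerStacked} G. Peruginelli, \emph{Stacked pseudo-convergent sequences and polynomial Dedekind domains}, arXiv preprint, 2023.

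\bibitem{Zap} J. Zapletal, \emph{Strongly almost disjoint functions}, Israel J. Math. 97 (1997), 101--111.

\bibitem{ZhaQi} X. Zhang, W. Qi, \emph{Von Neumann regular and semisimple rings realized as principal quotients of domains}, arXiv:2610.40185.

\end{thebibliography}

\end{document}
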